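\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}

\newcommand{\di}{{\rm d}}
\newcommand{\dm}{{\rm dim_m}}

\title{\bf A short proof of the cyclomatic bound on the mixed metric dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Ma proved that every $2$-connected graph $G$ other than a cycle has a mixed metric generator with at most $2c(G)$ vertices, where $c(G)$ denotes the cyclomatic number. We give a short, self-contained proof that reads such a generator off a single shortest-path tree. The same argument yields the whole conjecture of Sedlar and \v{S}krekovski (2021).

\medskip
\noindent{\em Keywords:} Mixed metric dimension; Cyclomatic number; Shortest-path tree

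\medskip
\noindent{\em 2020 MSC:} 05C12; 05C38
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite, simple, connected graph with at least two vertices. Its vertices and edges are together called its {\em elements}. We write $\di(s,u)$ for the distance between two vertices $s$ and $u$, and for an edge $e=\{a,b\}$ we put $\di(s,e)=\min\{\di(s,a),\di(s,b)\}$. A set $S\subseteq V(G)$ {\em distinguishes} two elements $z$ and $z'$ if $\di(s,z)\ne\di(s,z')$ for some $s\in S$.

Sets that distinguish all pairs of vertices go back to Slater \cite{Sl} and to Harary and Melter \cite{HM}, and their least size is the metric dimension. The analogue for pairs of edges is due to Kelenc, Tratnik and Yero \cite{KTY}. Kelenc, Kuziak, Taranenko and Yero \cite{KKTY} combined the two notions: a {\em mixed metric generator} is a set that distinguishes all pairs of distinct elements, and the {\em mixed metric dimension} $\dm(G)$ is the least size of such a set. These parameters and their applications are surveyed in \cite{KY,TFL}.

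Let $\ell(G)$ count the {\em leaves} of $G$, that is, its vertices of degree $1$. The {\em cyclomatic number} $c(G)=|E(G)|-|V(G)|+1$ counts the edges outside any spanning tree. Sedlar and \v{S}krekovski predicted the following bound.

\begin{con}[{\cite[Conjecture 13]{SS1}}]\label{conj}
Unless $G$ is a cycle, $\dm(G)\le \ell(G)+2c(G)$.
\end{con}

The bound was verified for trees in \cite{KKTY}, for cacti and $3$-connected graphs in \cite{SS1}, and for Theta graphs in \cite{SS2}. Chakraborty, Foucaud and Hakanen \cite{CFH} established it for all graphs with a cut-vertex, and obtained $2c(G)+1$ for $2$-connected graphs. Chen and Ma then closed the gap.

\begin{thm}[{\cite[Theorem 1.2]{CM1}}]\label{main}
If $G$ is $2$-connected and is not a cycle, then
$$\dm(G)\le 2c(G).$$
\end{thm}

Their proof is an induction that deletes paths whose inner vertices have degree $2$. It needs a case analysis of distances along the deleted path, a separate argument when no path can be deleted, the result on Theta graphs from \cite{SS2}, and the cut-vertex result from \cite{CFH}. Building on it, they determined the cases of equality in Conjecture~\ref{conj} in \cite{CM2}.

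Here we prove Theorem~\ref{main}, and with it all of Conjecture~\ref{conj}, by one direct construction that uses none of these results. The closest earlier work is that of Lu, Ye and Zhu \cite{LYZ} and its development in \cite{CFH}. For a leafless graph, these papers select the root of a breadth-first search tree and both ends of each edge outside the tree, at most $2c(G)+1$ vertices in all. Our Lemma~\ref{lem-resolve} adapts the arguments of \cite[Propositions 9 and 10]{CFH} to a weaker hypothesis. The new step is to choose the root and the tree so that one of the selected vertices can be spared. The root is placed on a shortest cycle, opposite a vertex $v$ of degree at least $3$, and the tree avoids $v$ wherever it can.

\section{Preliminaries}

Once a root $r\in V(G)$ is fixed, the {\em level} of a vertex $u$ is $h(u)=\di(r,u)$. An edge is {\em horizontal} if its ends have the same level, and {\em vertical} otherwise. The end of a vertical edge that is nearer to $r$ is its {\em upper end}, and the other is its {\em lower end}.

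A {\em shortest-path tree} $T$ rooted at $r$ is formed by joining each vertex $u\ne r$ to one neighbour of level $h(u)-1$, called its {\em parent}. All edges of $T$ are vertical. Children, ancestors and descendants always refer to $T$, and each vertex counts as its own ancestor and descendant. In particular, every vertex has a childless descendant.

\begin{lemma}\label{lem-resolve}
Let $T$ be a shortest-path tree of $G$ rooted at $r$. Suppose that $S\subseteq V(G)$ contains $r$, every childless vertex, and the upper end of every vertical edge outside $T$. Then $S$ distinguishes any two distinct vertices, and it distinguishes each vertical edge from every other element.
\end{lemma}

\begin{proof}
For a vertex $a$, let
$$A(a)=\{s\in S:\ h(a)+\di(a,s)=h(s)\}.$$
This set is nonempty, since it contains a childless descendant of $a$. We claim that
\begin{equation}\label{eq-key}
h(a)=h(b)\ \text{ and }\ A(a)=A(b)\quad\Longrightarrow\quad a=b.
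\end{equation}
Choose $s\in A(a)=A(b)$ of least level. Along a shortest path from $a$ to $s$, the level increases by one at each step. If this path had an edge outside $T$, the upper end of that edge would be a member of $A(a)$ of smaller level than $s$. So the path lies in $T$, and $a$ is an ancestor of $s$. The same holds for $b$. As $s$ has only one ancestor of level $h(a)$, we get \eqref{eq-key}.

Since $r\in S$, the distances from a vertex $a$ to the members of $S$ determine $h(a)$ and $A(a)$. By \eqref{eq-key}, $S$ distinguishes any two distinct vertices.

Next, for an element $z$, let
$$D(z)=\{s\in S:\ \di(r,z)+\di(s,z)<h(s)\}.$$
If $z$ is a vertex or a horizontal edge, then $D(z)=\emptyset$ by the triangle inequality. If $e=\{a',a\}$ is a vertical edge with lower end $a$, then
$$\di(r,e)+\di(s,e)=\min\{h(a')+\di(a',s),\ h(a)+\di(a,s)-1\},$$
so the triangle inequality gives $D(e)=A(a)\ne\emptyset$.

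Suppose that $S$ does not distinguish this edge $e$ from an element $z\ne e$. Then $\di(r,z)=\di(r,e)$ and $D(z)=D(e)$. Hence $z$ is a vertical edge, and by \eqref{eq-key} its lower end is also $a$. At most one of $e$ and $z$ joins $a$ to its parent, so one of them lies outside $T$. The upper end of that edge belongs to $S$ and is incident with exactly one of $e$ and $z$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-tree}
Suppose that $G$ contains a cycle but is not a cycle. Then there are a root $r$, a shortest-path tree $T$ rooted at $r$, and an edge $f=\{v,x\}$ outside $T$ such that
\begin{enumerate}
\item[\rm(i)] $\deg(v)\ge3$ and $h(x)\le h(v)$;
\item[\rm(ii)] every shortest path in $G$ from $r$ to a descendant of $v$ contains $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a shortest cycle, let $g$ be its length, and put $k=\lfloor g/2\rfloor$. As $G$ is connected and $G\ne C$, some vertex $v$ of $C$ has degree at least $3$. Let $r$ be the other end of an arc of $C$ of length $k$ starting at $v$. Every vertex of $C$ then has level at most $k$. Moreover $h(v)=k$, for otherwise the union of this arc and a shortest $r,v$-path would contain a cycle of length less than $2k\le g$.

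For each $u\ne r$, choose a shortest $r,u$-path, avoiding $v$ if possible, and let the parent of $u$ be its neighbour on that path. This defines $T$. If some shortest $r,u$-path avoids $v$, then the same is true for the parent of $u$, and hence for every ancestor of $u$; so $v$ is not an ancestor of $u$. This proves (ii).

The two neighbours of $v$ on $C$ have level at most $h(v)$, so neither is a child of $v$. At least one of them, say $x$, is not the parent of $v$. Then $f=\{v,x\}$ lies outside $T$, and (i) holds.
\end{proof}

\section{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{main} and Conjecture~\ref{conj}]
Let $G$ contain a cycle without being a cycle, and take $r$, $T$ and $f=\{v,x\}$ from Lemma~\ref{lem-tree}. Let $S$ consist of $r$, $x$, the leaves of $G$, and both ends of each of the $c(G)-1$ edges outside $T$ other than $f$. Then
$$|S|\le 2+\ell(G)+2(c(G)-1)=\ell(G)+2c(G).$$
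We show that $S$ is a mixed metric generator.

First, $S$ satisfies the hypotheses of Lemma~\ref{lem-resolve}. It contains the upper end of every vertical edge outside $T$, because if $f$ is vertical, its upper end is $x$ by Lemma~\ref{lem-tree}(i). A childless vertex $u$ is incident with exactly one edge of $T$. If $u\ne v$, then $u$ is a leaf of $G$ or an end of an edge outside $T$, and so $u\in S$. If $u=v$, then $\deg(v)\ge3$ makes $u$ an end of an edge outside $T$ other than $f$, and again $u\in S$.

By Lemma~\ref{lem-resolve}, it remains to distinguish each horizontal edge from the vertices and from the other horizontal edges. A horizontal edge other than $f$ has both ends in $S$, and it is the only element at distance $0$ from both. So we need only distinguish $f$, when it is horizontal, from each vertex $z$. If $z\ne x$, then $\di(x,z)>0=\di(x,f)$. If $z=x$, take a childless descendant $s$ of $v$, so that $s\in S$. By Lemma~\ref{lem-tree}(ii), every shortest $r,s$-path contains $v$, and therefore misses $x$, which has the same level. Thus
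$$\di(s,x)>h(s)-h(x)=h(s)-h(v)=\di(s,v)\ge\di(s,f).$$

Hence $\dm(G)\le\ell(G)+2c(G)$. A $2$-connected graph contains a cycle and has no leaves, so Theorem~\ref{main} follows.

For Conjecture~\ref{conj}, only trees are left. Root a tree $G$ at a leaf. It has no horizontal edges, so Lemma~\ref{lem-resolve} with $T=G$ shows that its $\ell(G)$ leaves form a mixed metric generator.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFH}
D. Chakraborty, F. Foucaud, A. Hakanen, Distance-based (and path-based) covering problems for graphs of given cyclomatic number, Discrete Math. 348 (2025), 114595; arXiv:2509.00383.

\bibitem{CM1}
S. Chen, X. Ma, On the mixed metric dimension of $2$-connected graphs, arXiv:2607.27573 (2026).

\bibitem{CM2}
S. Chen, X. Ma, Graphs attaining an upper bound on the mixed metric dimension, arXiv:2608.17944 (2026).

\bibitem{HM}
F. Harary, R. A. Melter, On the metric dimension of a graph, Ars Combin. 2 (1976), 191--195.

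\bibitem{KKTY}
A. Kelenc, D. Kuziak, A. Taranenko, I. G. Yero, Mixed metric dimension of graphs, Appl. Math. Comput. 314 (2017), 429--438.

\bibitem{KTY}
A. Kelenc, N. Tratnik, I. G. Yero, Uniquely identifying the edges of a graph: the edge metric dimension, Discrete Appl. Math. 251 (2018), 204--220.

\bibitem{KY}
D. Kuziak, I. G. Yero, Metric dimension related parameters in graphs: a survey on combinatorial, computational and applied results, arXiv:2107.04877 (2021).

\bibitem{LYZ}
C. Lu, Q. Ye, C. Zhu, Algorithmic aspect on the minimum (weighted) doubly resolving set problem of graphs, J. Comb. Optim. 44 (2022), 2029--2039.

\bibitem{SS1}
J. Sedlar, R. \v{S}krekovski, Mixed metric dimension of graphs with edge disjoint cycles, Discrete Appl. Math. 300 (2021), 1--8.

\bibitem{SS2}
J. Sedlar, R. \v{S}krekovski, Extremal mixed metric dimension with respect to the cyclomatic number, Appl. Math. Comput. 404 (2021), 126238.

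\bibitem{Sl}
P. J. Slater, Leaves of trees, Congr. Numer. 14 (1975), 549--559.

\bibitem{TFL}
R. C. Tillquist, R. M. Frongillo, M. E. Lladser, Getting the lay of the land in discrete space: a survey of metric dimension and its applications, SIAM Rev. 65 (2023), 919--962.

\end{thebibliography}

\end{document}
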